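# The optimal Jones polynomial bound for multi-crossing numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the span of the Jones polynomial of a non-split link is at most $\lfloor (n-1)(n+7)/8\rfloor$ times its $n$-crossing number. For every $n\ge2$, equality holds for infinitely many links.

## 1. Introduction

An *$n$-crossing* is a point of a link projection through which $n$ strands pass straight, at distinct heights. Let $c_n(K)$ be the least number of crossings in a diagram of $K$ that has only $n$-crossings. The Kauffman bracket and the Jones polynomial satisfy $\operatorname{span}\langle K\rangle=4\operatorname{span}V_K$.

**Previous results.** For a non-split link $K$, Kauffman, Murasugi and Thistlethwaite [8, 10, 14] proved $\operatorname{span}\langle K\rangle\le 4c_2(K)$. Adams [1, 2] proved the bounds $8c_3(K)$ and $16c_4(K)$. Adams, Capovilla-Searle, Freeman, Irvine, Petti, Vitek, Weber and Zhang [3] proved, for all $n\geq3$,
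$$\operatorname{span}\langle K\rangle\le\big(\lfloor n^2/2\rfloor+4n-8\big)\,c_n(K).$$
To my knowledge this has not been improved. In related work, Guha [6] bounded $c_n$ for odd $n$ in terms of the genus, and Sorsen and Zupan [12] found the extreme degrees in the bracket expansion of the half twist.

**New results.** We determine the best constant for every $n$. Put
$$\beta_n=\Big\lfloor \frac{(n-1)(n+7)}8\Big\rfloor .$$

**Theorem A.** If a link $K$ has a connected diagram whose crossings have $n_1,\dots,n_r\ge2$ strands, then $\operatorname{span}V_K\le\beta_{n_1}+\dots+\beta_{n_r}$. In particular, for every knot or non-split link $K$ and every $n\ge2$,
$$\operatorname{span}\langle K\rangle\le 4\beta_n\,c_n(K).$$

**Theorem B.** For all $n\ge2$ and $r\ge2$ there is a non-split link $K$ with $c_n(K)=r$ and $\operatorname{span}\langle K\rangle=4\beta_n r$.

We have $4\beta_n=\lfloor n^2/2\rfloor+3n-\varepsilon$, where $\varepsilon=4,3,4,5$ for $n\equiv0,1,2,3\pmod 4$. So Theorem A strictly improves [3] for every $n\ge6$.

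| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 20 |
|---|---|---|---|---|---|---|---|---|---|
| constant in [3] | 8 | 16 | 24 | 34 | 44 | 56 | 68 | 82 | 272 |
| optimal constant $4\beta_n$ | 8 | 16 | 24 | 32 | 40 | 52 | 64 | 76 | 256 |

Unlinks show that the non-split hypothesis is needed. The examples in Theorem B are links, and I do not determine the best constant for knots alone.

**Method.** We write an $n$-crossing as $PP^*\Delta^{-1}$, with $P$ a positive permutation braid, and apply the Cauchy–Schwarz inequality in the Temperley–Lieb algebra. This exchanges the angular order of the strands with their height order. Loops attached to the crossing then become layers of a stack, which can be analysed by induction.

The single-strand step of Proposition 3 refines the proof of the width theorem in [3, §2]. The factorization above is a case of the description of Mikado braids in [4]. The leading-term argument in Lemma 4 is familiar from skein algebras [9].

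## 2. Laying a chord over a matching

Put $\delta=-A^2-A^{-2}$. We use the bracket $[D]=\delta\langle D\rangle$, so $\operatorname{span}[D]=4\operatorname{span}V+4$. For $f\in\mathbb Q(A)$ let $\deg^+f$ be its degree and let $\deg^-f=\deg^+f(A^{-1})$, with $\deg^\pm0=-\infty$. Thus $\operatorname{span}=\deg^++\deg^-$ and $\deg^\pm\delta=2$.

We work in a round disc with marked boundary points. A *matching* is a noncrossing perfect matching of these points, drawn with straight arcs. The bracket relations expand every tangle in matchings. For tangles with disjoint endpoints, $Z_1\diamond Z_2$ denotes $Z_1$ laid over $Z_2$.

For a chord $\gamma$ with unmarked ends, let $t_\gamma(S)$ be the number of arcs of $S$ crossing $\gamma$. Its parity depends only on $\gamma$ and the marked points.

Two crossing chords $O,\psi$ cut the boundary into four *quadrants*. Call the two that follow an end of $O$ counterclockwise positive, and the other two negative. Let $i_\pm(S)$ count the marked points in quadrants of sign $\pm$ whose partner in $S$ lies in a different quadrant. Each $i_\pm$ is a sum of two functions $t_\gamma$.

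**Lemma 1.** Let $O$ be a chord, $S$ a matching, and $t=t_O(S)$.

(a) $O\diamond S$ is a sum of $2^t$ monomials $A^\alpha\tilde S$. Each has $|\alpha|\le t$ and $t_\gamma(\tilde S)\le t_\gamma(S)+t_\gamma(O)$ for all $\gamma$.

(b) Let $A^{\pm t}S^\pm$ be the all-$A$ and all-$B$ terms. Each map $S\mapsto S^\pm$ is injective. If $\gamma$ is a close parallel of $O$, then $t_\gamma(S^\pm)=t$. If $\gamma$ is $O$ rotated slightly, in a direction depending only on the sign, then $t_\gamma(S^\pm)=t+1$.

(c) If $\psi$ crosses $O$ and a monomial $A^\alpha\tilde S$ has $t_\psi(\tilde S)=t_\psi(S)+1$, then $\pm\alpha+t_\psi(S)\le i_\pm(S)$ for both signs.

*Proof.* (a) The union of $O$ and the arcs it crosses is a tree, so no smoothing contains a circle. Smoothing creates no new intersections with $\gamma$.

(b) Let $O$ run from $o$ to $o'$ and cross the arcs $l_1r_1,\dots,l_tr_t$ in order, with all $l_i$ on the left. One extreme smoothing replaces these by $ol_1,r_1l_2,\dots,r_to'$. The other does the same with $l$ and $r$ exchanged. The assertions follow, and they are clear if $t=0$.

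(c) Put the chords in general position. The hypothesis says that no smoothed arc meets $\psi$ twice. Travel along either half of $O$, starting at $O\cap\psi$. The arcs of $S$ that also cross $\psi$ are met first.

At the first such arc, the incoming segment of $O$ is already connected to $\psi$. So it must be joined to the half-arc that misses $\psi$. The outgoing segment is then joined to the half-arc that meets $\psi$, and the argument repeats. Hence all these crossings receive the oriented smoothing, when the strands are oriented across $\psi$ in the same direction.

Such a crossing contributes $\pm1$ to $\alpha$ if the arc joins the two quadrants of sign $\pm$. Let $d_\pm$ count those arcs, and let $e$ count the arcs crossing exactly one of $O,\psi$. Then $\pm\alpha+t_\psi(S)\le e+2d_\pm=i_\pm(S)$. ∎

Adding chords one at a time gives three facts.

- A product $S_1\diamond\dots\diamond S_k$ of matchings has nonnegative coefficients, so nothing cancels.
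- On each matching occurring in it, $t_\gamma$ and $i_\pm$ are at most the sums of their values on the factors. We call this *subadditivity*.
- Every exponent in $S_1\diamond S_2$ has absolute value at most the number $\operatorname{cr}(S_1,S_2)$ of crossings.

## 3. Stacks

In this section, sets of marked points are antipodally symmetric. Fix a horizontal diameter $\theta$ with unmarked ends. For a pair $(S,S')$ of matchings of the same points and a diameter $\psi$ with unmarked ends, put
$$M_\psi=t_\psi(S)+t_\psi(S').$$
This number is even.

A *layer* is a pair $(S,S')$ of one of two kinds.

- A *simple layer* has size $1$. Here $S=S'$ is a single diameter.
- A *closed layer* has size $2j$. It is given by two matchings $b,b'$ of the same $2j$ points above $\theta$. Then $S$ is $b$ together with its half-turn, and $S'$ is obtained from $b'$ in the same way.

For a closed layer, number the gaps along the upper half circle by $x=0,\dots,2j$. Let $s(x)$ and $s'(x)$ count the arcs of $b$ and $b'$ spanning gap $x$. Define the *parameters* of $(b,b')$ by
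$$q=\max\big(j,\ \max_x(s+s')(x)\big),\qquad p=2j-q. \tag{1}$$
The layer has $M_\theta=0$, and $M_\psi\le2q$ for all $\psi$.

**Lemma 2.** Let $(S_2,S_2')$ be a closed layer with parameters $p,q$. Let $S_1,S_1'$ be matchings of a disjoint antipodal set of $2n_1$ points, with $M_\psi(S_1,S_1')\le M$ for all $\psi$. Then
$$\operatorname{cr}(S_1,S_2)+\operatorname{cr}(S_1',S_2')\le 2pn_1+(q-p)M.$$

*Proof.* We first construct a function $w$ on the gaps satisfying
$$w\le\min(s,s'),\qquad s+s'-2w\le p .$$
It will rise in steps of $0$ or $1$ from $w(0)=0$ to $(q-p)/2$, and then fall likewise to $w(2j)=0$.

If $q=j$, take $w=0$. Otherwise $s+s'$ attains $q$ at some gap $m$. The function $s+s'$ takes even values and has steps $0,\pm2$, so $p$ is even. For $x\le m$ define
$$p+2w(x)=\max\big(p,\ \max_{y\le x}(s+s')(y)\big),$$
and define $w$ symmetrically for $x\ge m$.

By symmetry, it remains to check $w(x)\le s(x)$ when $x\le m$ and $w(x)>0$. Choose $y\le x$ with $(s+s')(y)=p+2w(x)$. Since $s'(y)\le y$ and $s$ is $1$-Lipschitz, we have $s(x)\ge p+2w(x)-x$. Since $s'(m)\le2j-m$, we have $s(m)\ge m-p$, and hence $s(x)\ge x-p$. Adding these gives $s(x)\ge w(x)$.

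Let $U$ be the set of $q-p$ diameters through the points where $w$ jumps, and put $u=s-w$. Let $\gamma$ be an arc of $S_1$. Suppose its ends lie in, or are antipodal to, the gaps $x\le y$.

- If the ends are on the same side of $\theta$, then
$$t_\gamma(S_2)=s(x)+s(y)-2\min_{[x,y]}s\le u(x)+u(y)+|w(x)-w(y)|,$$
and $\gamma$ crosses the members of $U$ between $x$ and $y$.
- Otherwise $t_\gamma(S_2)=u(x)+u(y)+w(x)+w(y)$, and $\gamma$ crosses the members of $U$ not between $x$ and $y$.

In both cases $t_\gamma(S_2)$ is at most $u(x)+u(y)$ plus the number of members of $U$ crossing $\gamma$. The same holds for $S_1',S_2'$ with $u'=s'-w$. Sum over all arcs. Each of the $2n_1$ points contributes $u+u'\le p$, and each member of $U$ contributes at most $M$. ∎

A *stack* is a sequence of layers $(S_i,S_i')$ on disjoint point sets. Its size $n$ is the sum of their sizes. An *outcome* consists of a monomial $A^\alpha S$ occurring in $S_1\diamond\dots\diamond S_k$ and a monomial $A^{\alpha'}S'$ occurring in $S_1'\diamond\dots\diamond S_k'$. With sums over the closed layers, put
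$$g=\sum 2p_i,\qquad \omega=\alpha-\alpha'+\sum2p_iq_i .$$
By subadditivity, every outcome satisfies
$$M_\psi+g\le 2n. \tag{2}$$

**Proposition 3.** Let $f$ be either $M_\psi$, for a diameter $\psi$, or $M_\theta+g$. For every outcome of a stack of size $n$ and every integer $\lambda\ge0$,
$$\omega+\lambda f\le (n+\lambda)^2/2 .$$

*Proof.* We induct on the number of closed layers and, for a fixed number, on the number of simple layers at the top of the stack. The empty stack is trivial. A subscript or superscript $1$ refers to the stack without its top layer, and to an outcome of it that gives rise to the given outcome.

*Case 1: the top layer is a diameter $O$.* Here $n=n_1+1$ and $\omega\le\omega_1+M^1_O$. By parity, either $f\le f_1$ or $f=f_1+2$. If $f\le f_1$ or $\lambda=0$, induction gives
$$\omega+\lambda f\le\omega_1+(\lambda+1)\max(M^1_O,f_1)\le(n_1+\lambda+1)^2/2 .$$

Suppose instead that $f=f_1+2$ and $\lambda\ge1$. Let $(R,R')$ be the matchings of the lower outcome, and take $\psi=\theta$ if $f=M_\theta+g$. Lemma 1(c) applies to both matchings and gives
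$$\omega-\omega_1+M^1_\psi\le i_+(R)+i_-(R').$$
The right side is at most $2n_1$, since it counts each point at most once.

When $\psi=\theta$, the right side is at most $2n_1-g$, by subadditivity. Indeed, a simple layer contributes $2$. A closed layer has no arc crossing $\theta$, so it contributes its own $M_O$, which is at most $2q_i=4j_i-2p_i$.

For either choice of $f$ we therefore have $\omega-\omega_1+f_1\le2n_1$. Hence
$$\omega+\lambda f\le\omega_1+(\lambda-1)f_1+2n_1+2\lambda\le\frac{(n_1+\lambda-1)^2}2+2(n_1+\lambda)=\frac{(n+\lambda)^2}2 .$$

*Case 2: the top layer is closed, with parameters $p,q$.* Let $2q_1$ be the largest of $n_1$, $M^1_\theta+g_1$ and all the $M^1_\psi$. Put $p_1=n_1-q_1$. Induction with $\lambda=2q_1-n_1$ gives $\omega_1\le2p_1q_1$. By Lemma 2,
$$\omega\le2p_1q_1+2pq+2pn_1+2(q-p)q_1=2(q_1+p)(p_1+q).$$
Subadditivity gives $M_\theta+g\le2(q_1+p)$. Therefore
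$$\omega+\lambda(M_\theta+g)\le2(q_1+p)(p_1+q+\lambda)\le(n+\lambda)^2/2 . \tag{3}$$
This used the proposition only for stacks with fewer closed layers.

For $f=M_\psi$, add $\lambda$ simple layers very close to $\psi$ at the *bottom* of the stack. They form a braid, whose expansion contains a monomial times $\lambda$ parallel copies of $\psi$. Choose this same term in both products. Then smooth the crossings of these copies with $S$ all-$A$, and their crossings with $S'$ all-$B$.

Lemma 1(b) holds equally for a chord placed underneath. So we obtain an outcome of the enlarged stack in which $\omega$ has become $\omega+\lambda M_\psi$. The enlarged stack has size $n+\lambda$, the same top layer and the same number of closed layers. Applying (3) to it with multiplier $0$ finishes the proof. ∎

## 4. Positivity in the Temperley–Lieb algebra

View the disc as a rectangle with $n$ points above $\theta$ and $n$ below. The matchings form a basis of the Temperley–Lieb algebra $TL_n$, and $t_\theta$ counts through strands. In a product the left factor is drawn above the right one, and $\otimes$ is juxtaposition. Let $*$ be the linear anti-involution given by reflecting matchings in $\theta$. Let $\operatorname{tr}$ be the bracket $[\,\cdot\,]$ of the closure.

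The braid generator is $\sigma_i=A+A^{-1}e_i=\sigma_i^*$. Its overstrand runs from lower left to upper right. The positive half twist is $\Delta=\Delta_n=\Delta^*$.

We use the following standard facts [5, 7]. For real $A>0$, the algebra $TL_n$ is semisimple. Its irreducible modules $W_\ell$, for $0\le\ell\le n$ with $\ell\equiv n \pmod 2$, carry Euclidean inner products for which $*$ is the adjoint. A matching with fewer than $\ell$ through strands acts as zero on $W_\ell$. The full twist $\Delta^2$ acts on $W_\ell$ as the scalar $A^{\ell(\ell+2)-3n}$. Finally,
$$\operatorname{tr}=(-1)^n\sum_\ell d_\ell\operatorname{Tr}_{W_\ell},\qquad d_\ell=A^{2\ell}+A^{2\ell-4}+\dots+A^{-2\ell}. \tag{4}$$

Write $\rho\le\rho'$ if $\rho'-\rho$ is positive semidefinite on every $W_\ell$ for every $A>0$.

**Stacks as positive elements.** Put $\widehat\rho=\rho\Delta^{-1}$. A *shuffle* $B$ is a positive permutation braid whose strands are divided at the bottom into consecutive groups, with no crossings inside a group. Given such groups, every positive permutation braid factors as $B(P_1\otimes\dots\otimes P_k)$, with each $P_i$ a positive permutation braid. We have
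$$\big(B(\rho_1\otimes\dots\otimes\rho_k)B^*\big)^{\wedge}=\widehat\rho_1\diamond\dots\diamond\widehat\rho_k, \tag{5}$$
where $\widehat\rho_i$ is placed on the top endpoints of the $i$th group and their antipodes.

To see this for $k=2$, write $\Delta=B'(\Delta_{n_1}\otimes\Delta_{n_2})B^*$, where $B'$ is the shuffle with the reversed top pattern. The left side of (5) becomes $B(\widehat\rho_1\otimes\widehat\rho_2)B'^{-1}$. The first group passes over the second in both $B$ and $B'^{-1}$. The general case follows by iteration.

Taking groups of size one shows that *every $n$-crossing, cut along any $\theta$, equals $PP^*\Delta^{-1}$ for some positive permutation braid $P$.*

**Cup projections.** Let $a$ be a crossingless diagram consisting of $j$ cups on the top edge and at most one through strand. Since $a^*a=\delta^j$, the element $E_a=\delta^{-j}aa^*$ is an orthogonal projection.

Let $a^\flat$ be the left-right reflection of $a$. A half twist turns $a$ over and adds one curl to each cup. Thus
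$$a^*\Delta^{-1}=(-A^3)^j(a^\flat)^*. \tag{6}$$
Note that $(a^\flat)^*$ is the half-turn of $a$.

**Weighted degrees.** For $Z=\sum z_SS$, a diameter $\psi$ and an integer $\lambda\ge0$, put
$$h^\pm_{\lambda,\psi}(Z)=\max_S\big(\deg^\pm z_S+\lambda t_\psi(S)\big).$$

**Lemma 4.** If $0\le\rho\le\rho'$, then $h^\pm_{\lambda,\psi}(\widehat\rho)\le h^\pm_{\lambda,\psi}(\widehat{\rho'})$.

*Proof.* Let $\lambda=0$. For matchings $S,T$, the trace $\operatorname{tr}(ST^*)$ is $\delta^n$ if $S=T$, and a lower power of $\delta$ otherwise. Hence
$$\deg^\pm\operatorname{tr}(ZZ^*)=2h^\pm_{0,\psi}(Z)+2n,$$
because the extreme coefficient is, up to sign, a nonzero sum of squares.

Now $\operatorname{tr}(\widehat\rho\,\widehat\rho^{\,*})=\operatorname{tr}(\rho^2\Delta^{-2})$. On each $W_\ell$ we have $\operatorname{Tr}\rho^2\le\operatorname{Tr}\rho'^2$, and $\Delta^{-2}$ is a positive scalar. The claim follows from (4) on letting $A\to\infty$ or $A\to0$.

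For the inductive step, let $\psi'$ be the slight rotation of $\psi$ from Lemma 1(b). Then
$$h^\pm_{\lambda,\psi'}(\psi\diamond Z)=h^\pm_{\lambda+1,\psi}(Z)+\lambda .$$
Indeed, "$\le$" follows from Lemma 1(a). The contributions attaining the bound are exactly the $S^\pm$ with $S$ maximizing on the right. They do not cancel, since $S\mapsto S^\pm$ is injective.

By (5), $\psi\diamond\widehat\rho=(B(1\otimes\rho)B^*)^\wedge$ for a shuffle $B$. The map $\rho\mapsto B(1\otimes\rho)B^*$ preserves order. So the case $\lambda$, for all $n$, implies the case $\lambda+1$. ∎

## 5. Permutation braids applied to cups

A *cup diagram* is a matching of points on the top edge. A matching *respects* a partition of its points if each arc has both ends in one part.

**Proposition 5.** The following statements hold for all $j,n\geq1$.

$(\mathrm C_j)$ Let $P$ be a positive permutation braid on $2j$ strands. Let $a,a'$ be cup diagrams respecting a common noncrossing partition with $\kappa$ parts. Expand $Pa=\sum y_bb$ and $Pa'=\sum y'_bb$ in cup diagrams. Then for all $b,b'$, with parameters $p,q$ as in (1),
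$$\deg^+y_b+\deg^-y'_{b'}\le p(q+1)+2j-2\kappa .$$

$(\mathrm D_n)$ Let $P$ be a positive permutation braid on $n$ strands, and let $J_1,\dots,J_k$ be disjoint intervals in $\{1,\dots,n\}$. On $J_i$, let $a_i,a_i'$ be cup diagrams respecting a common noncrossing partition with $\kappa_i$ parts, and put $\kappa=\sum\kappa_i$. Let $E$ be the tensor product of the $E_{a_i}$ with the identity on the other strands, and define $E'$ likewise. Then $Z=(PEP^*)^\wedge$ and $Z'=(PE'P^*)^\wedge$ satisfy
$$h^+_{1,\theta}(Z)+h^-_{1,\theta}(Z')+4\kappa\le(n+1)^2/2, \tag{7}$$
$$h^+_{\lambda,\psi}(Z)+h^-_{\lambda,\psi}(Z')+4\kappa\le(n+\lambda+1)^2/2-2\lambda\quad\text{for all }\lambda,\psi. \tag{8}$$

*Proof.* We prove two implications, which give both statements by induction.

**Step 1: $(\mathrm C_j)$ for all $2j\le n$ implies $(\mathrm D_n)$.**

Factor $P$ through a shuffle whose groups are the $J_i$ and the remaining single strands. Let $P_i$ be the factor on $J_i$, let $|J_i|=2j_i$, and write $P_ia_i=\sum y_{i,b}b$. If this sum has $N$ terms, the Cauchy–Schwarz inequality gives
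$$P_iE_{a_i}P_i^*\le N\sum_b y_{i,b}^2E_b .$$
Explicitly, the difference is the sum, over pairs $\{b,c\}$, of the elements $\delta^{-j_i}vv^*$ with $v=y_{i,b}b-y_{i,c}c$. Each is positive, being $xx^*$ for $x=\delta^{-j_i}va_i^*$. The same holds for $a_i'$.

Take tensor products, conjugate by the shuffle, and apply Lemma 4. By (5) and (6), each choice of diagrams $b_i,b_i'$ yields a stack. Its closed layers are the pairs $(b_i,b_i')$, and its simple layers are the remaining strands. The factors $(-A^3)^{j_i}$ cancel between $\deg^+$ and $\deg^-$. So for some such stack and some outcome,
$$h^+_{\lambda,\psi}(Z)+h^-_{\lambda,\psi}(Z')\le\sum_i\big(2\deg^+y_{i,b_i}+2\deg^-y'_{i,b_i'}-4j_i\big)+\alpha-\alpha'+\lambda M_\psi .$$
By the statements $(\mathrm C_{j_i})$, the right side is at most $\omega+g+\lambda M_\psi-4\kappa$.

Proposition 3, with $f=M_\theta+g$ and multiplier $1$, now gives (7). This implies (8) for $\lambda=0$. For $\lambda\ge1$, Proposition 3 and (2) give
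$$\omega+g+\lambda M_\psi\le\frac{(n+\lambda-1)^2}2+2n=\frac{(n+\lambda+1)^2}2-2\lambda .$$

**Step 2: $(\mathrm D_{2j-1})$ implies $(\mathrm C_j)$.**

Put $n=2j$ and write $P=B(1\otimes P_0)$. The shuffle $B$ carries the first strand over the others to some gap $\eta$.

Bend the first endpoint of $a$ down to the bottom edge. This gives a diagram $a_0$ with $j-1$ cups and one through strand. Write $P_0a_0=\sum x_cc$, and likewise $P_0a_0'=\sum x'_cc$.

For diagrams $c,c'$ in these sums, let $\zeta(\psi)$ be the total number of cups of $c$ and $c'$ spanning the gap $\psi$. Put
$$W_0=\deg^+x_c+\deg^-x'_{c'}-2j+2\kappa .$$
We claim that
$$W_0+\lambda\zeta(\psi)\le(n+\lambda)^2/4-2\lambda\quad\text{for all }\lambda,\psi. \tag{9}$$

Delete the part of the partition containing the first point. The remaining points form intervals, each a union of parts, with $\kappa-1$ parts in all. The restrictions of $a,a'$ to these intervals define projections $E,E'$ as in $(\mathrm D_{n-1})$. Since $Ea_0=a_0$, we have $E_{a_0}\le E$, and similarly $E_{a_0'}\le E'$.

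By (6), the matching $c(c^\flat)^*$ has coefficient $(-A^3/\delta)^{j-1}x_c^2$ in $(P_0E_{a_0}P_0^*)^\wedge$. If $z$ cups of $c$ span $\psi$, this matching crosses the diameter ending at $\psi$ exactly $2z+1$ times. The same holds for $c'$. So Lemma 4 and (8) give
$$2W_0+\lambda(2\zeta(\psi)+2)\le(n+\lambda)^2/2-2\lambda,$$
which is (9).

Now restore the first strand. Let the through strands of $c$ and $c'$ end at the top points $r$ and $r'$. No cup of $c$ spans $r$. In the contribution of $c$ to $Pa$, the through strand becomes a chord $O$ from $\eta$ to $r$, laid over the cups of $c$. It crosses exactly the cups spanning $\eta$. There is one curl factor $-A^{-3}$ if $r$ is to the left of $\eta$, and none otherwise. The same holds for $c'$.

Fix $b,b'$ with nonzero coefficients, and put $W=\deg^+y_b+\deg^-y'_{b'}-2j+2\kappa$. Choose a contribution to $y_b$ of largest $\deg^+$, and a contribution to $y'_{b'}$ of largest $\deg^-$. Say they come from $c,c'$ and smoothings with exponents $\alpha,\alpha'$. We show that for every gap $\psi$ and every integer $\lambda\ge0$,
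$$W+\lambda(s+s')(\psi)\le(n+\lambda+1)^2/4-\lambda+1 . \tag{10}$$

Regard $\psi$ as a chord from that gap to the bottom edge. By Lemma 1(a),
$$W\le W_0+\zeta(\eta)+3,\qquad (s+s')(\psi)\le\zeta(\psi)+2 .$$
If $\lambda=0$ or $(s+s')(\psi)\le\zeta(\psi)+1$, then the left side of (10) is at most $W_0+(\lambda+1)\max\zeta+\lambda+3$. So (10) follows from (9) with $\lambda+1$.

Otherwise $\lambda\geq1$ and Lemma 1(c) applies to both contributions. In particular $\psi$ separates $\eta$ from both $r$ and $r'$. The curl factors therefore agree, and $W\le W_0+\alpha-\alpha'$.

Let $I$ be the interval of the top edge between $\eta$ and $\psi$. It is a quadrant for both contributions, with the same sign. The opposite quadrant lies beyond $r$, respectively $r'$, and no cup leaves it. So one of $i_+(c)$ and $i_-(c')$ counts only points in $I$, and the other counts only points outside $I$. Hence $\alpha-\alpha'+\zeta(\psi)\le n-1$. By (9) with $\lambda-1$, the left side of (10) is at most
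$$W_0+(\lambda-1)\zeta(\psi)+n-1+2\lambda\le\frac{(n+\lambda-1)^2}4+n+1 .$$
This equals the right side of (10).

Finally take $\lambda=q-p$, and let $\psi$ maximize $s+s'$. Then (10) gives $W\le p(q+1)+5/4$. All exponents in $Pa$ and $Pa'$ have the parity of the number of crossings of $P$, so $W$ is even. Also $p(q+1)$ is even, since $p\equiv q\pmod 2$. Thus $W\le p(q+1)$, which is $(\mathrm C_j)$. ∎

## 6. A single crossing

For a tangle $X$ and a matching $L$ of its $2n$ endpoints, let $\langle X,L\rangle$ be the bracket $[\,\cdot\,]$ of $X$ closed up by $L$ outside the disc. For two matchings write $\langle L,L'\rangle=\delta^{k(L,L')}$.

By [3, Lemma 3.2], $L$ can be changed into $L'$ by $n-k(L,L')$ planar saddle moves. Each move changes the number of circles in any crossingless closure by exactly one.

**Proposition 6.** Let $X$ be an $n$-crossing. Let $L,L'$ respect a common noncrossing partition $\Pi$ of the $2n$ endpoints, with $\kappa$ parts. Then
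$$\Phi:=\deg^+\langle X,L\rangle+\deg^-\langle X,L'\rangle+2\kappa-2n\le4\beta_n+4 .$$

*Proof.* We may assume that both brackets are nonzero and that $\kappa$ is as large as possible.

Choose any diameter $\theta$ with unmarked ends and write $X=PP^*\Delta^{-1}$. Regard $L$ as an element of $TL_n$ with $t=t_\theta(L)$ through strands, so that $\langle X,L\rangle=\operatorname{tr}(XL)$.

Suppose $\kappa_1$ parts of $\Pi$ lie entirely above $\theta$ and $\kappa_2$ lie entirely below. Since $\Pi$ is noncrossing, these parts fill intervals, each of which is a union of parts. The restrictions of $L$ to these intervals define projections $E_1,E_2$ with $L=E_2LE_1$.

Let $E_2^\flat=\Delta^{-1}E_2\Delta$, which is the reflection of $E_2$. Then
$$\langle X,L\rangle=\operatorname{tr}\big((E_1P)(E_2^\flat P)^*\Delta^{-1}L\big).$$
Put $Z_1=(P^*E_1P)^\wedge$ and $Z_2=(P^*E_2^\flat P)^\wedge$. These have the form in $(\mathrm D_n)$, because $P^*$ is also a positive permutation braid.

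Let $\|\cdot\|_\ell$ be the operator norm on $W_\ell$. There $\Delta$ is a scalar multiple of an orthogonal map. Hence $\|Z_1\|_\ell=\|E_1P\|_\ell^2\,\|\Delta^{-1}\|_\ell$, and similarly for $Z_2$.

For any matching $S$, the element $S^*S$ is $\delta^{n-t_\theta(S)}$ times a projection. So $\|S\|_\ell\le|\delta|^{(n-t_\theta(S))/2}$. By (4),
$$|\langle X,L\rangle|\le|\delta|^{(n-t)/2}\sum_\ell(\dim W_\ell)\,\big(d_\ell\|Z_1\|_\ell\big)^{1/2}\big(d_\ell\|Z_2\|_\ell\big)^{1/2}.$$

Only matchings with $t_\theta(S)\ge\ell$ act nontrivially on $W_\ell$. So if $Z_i=\sum z_SS$, the exponent of growth of $d_\ell\|Z_i\|_\ell$ as $A\to\infty$ is at most
$$\max_{t_\theta(S)\ge\ell}\big(\deg^+z_S+n-t_\theta(S)+2\ell\big)\le n+h^+_{1,\theta}(Z_i).$$
Therefore
$$\deg^+\langle X,L\rangle\le2n-t_\theta(L)+\tfrac12\big(h^+_{1,\theta}(Z_1)+h^+_{1,\theta}(Z_2)\big).$$

Add the corresponding inequality for $L'$, obtained as $A\to0$, and apply (7) twice. With $N=(n+1)^2/2+2n$ we obtain
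$$\Phi\le N+2(\kappa-\kappa_1-\kappa_2)-t_\theta(L)-t_\theta(L'). \tag{11}$$

Each part meeting both sides of $\theta$ contributes an even number to $t_\theta(L)+t_\theta(L')$. This number is positive, since otherwise $\theta$ would split the part and increase $\kappa$. So $\Phi\le N$.

It remains to round down to $4\lfloor N/4\rfloor=4\beta_n+4$. All exponents in the state sum for $\langle X,L\rangle$ are congruent modulo $4$, and a saddle move on $L$ shifts their class by $2$. Thus $\Phi\equiv2(\kappa-k)\pmod4$, where $k=k(L,L')\ge\kappa$.

If $k=\kappa$, then $4$ divides $\Phi$ and we are done.

If $k>\kappa$, the partition of the endpoints by the circles of $L\cup L'$ is not noncrossing. So there are points $\xi_1,\xi_2,\xi_3,\xi_4$ in cyclic order, with $\xi_1,\xi_3$ on one circle and $\xi_2,\xi_4$ on another. These two circles lie in the same part of $\Pi$.

Choose $\theta$ to cross both segments $\xi_1\xi_3$ and $\xi_2\xi_4$, by passing through or near their intersection. That part then contributes at least $4$ to $t_\theta(L)+t_\theta(L')$, and (11) gives $\Phi\le N-2$. Since $\Phi$ is even, $\Phi\le4\lfloor N/4\rfloor$. ∎

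## 7. Proof of Theorem A

Regard the diagram $D$ as a connected plane graph with $r\geq1$ vertices. Let $X_v$ be the $n_v$-crossing at the vertex $v$.

All degrees are even, so there are no bridges. Each block of the graph is therefore either a loop or a loopless 2-connected multigraph. At each vertex $v$, the blocks partition the half-edges. This partition $\Pi_v$ is noncrossing, because two cycles through $v$ in different blocks meet only at $v$.

**A state sum respecting the blocks.** Let $U_v$ be the $\mathbb Q(A)$-span of the matchings respecting $\Pi_v$. The pairing is nondegenerate on $U_v$, since the diagonal entries of its matrix have strictly largest degree. So there is
$$Y_v=\sum y_v(L)L\in U_v\quad\text{with}\quad\langle Y_v,L\rangle=\langle X_v,L\rangle\ \text{ for all }L\in U_v .$$

The exterior of $v$ expands in matchings respecting $\Pi_v$, whatever tangles are placed at the other vertices. We may therefore replace each $X_v$ by $Y_v$ in turn. This gives
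$$[D]=\sum_{\mathbf s}\delta^{|\mathbf s|}\prod_v y_v(L_v),$$
where a state $\mathbf s=(L_v)$ chooses a matching in each $U_v$, and $|\mathbf s|$ is its number of circles.

Choose $\mathbf s$ to maximize $2|\mathbf s|+\sum\deg^+y_v(L_v)$ and, subject to that, to maximize $\sum\deg^+y_v(L_v)$. Replacing $L_v$ by another matching $L\in U_v$ loses at most $n_v-k(L,L_v)$ circles. So our choice forces
$$\deg^+y_v(L)+2k(L,L_v)<\deg^+y_v(L_v)+2n_v .$$
Consequently $\deg^+\langle X_v,L_v\rangle=\deg^+y_v(L_v)+2n_v$.

Choose $\mathbf s'=(L_v')$ in the same way for $\deg^-$. Then
$$\operatorname{span}[D]\le\sum_v\big(\deg^+\langle X_v,L_v\rangle+\deg^-\langle X_v,L_v'\rangle-4n_v\big)+2\big(|\mathbf s|+|\mathbf s'|\big). \tag{12}$$

**Counting circles.** Every circle lies in a single block. Let $\Gamma$ be a block, of degree $2m_{v,\Gamma}$ at $v$, and suppose first that it is not a loop.

A 2-connected plane graph has an acyclic orientation with one source and one sink, in which the incoming edges at each other vertex are cyclically consecutive [11, 13]. Fix such an orientation of $\Gamma$. Let $t_v$ and $t_v'$ count the arcs of $L_v$ and $L_v'$ joining an incoming edge of $\Gamma$ to an outgoing one. These two numbers have the same parity.

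By acyclicity, each circle in $\Gamma$ contains at least two arcs not of this kind. Hence
$$|\mathbf s|_\Gamma+|\mathbf s'|_\Gamma\le\sum_{v\in\Gamma}\Big(m_{v,\Gamma}-\frac{t_v+t_v'}2\Big).$$

Suppose $v$ is neither the source nor the sink, and $t_v=t_v'=0$. Then split the part of $\Pi_v$ belonging to $\Gamma$ into its incoming and outgoing half-edges, and put $\kappa_{v,\Gamma}=2$. In all other cases put $\kappa_{v,\Gamma}=1$. We obtain
$$|\mathbf s|_\Gamma+|\mathbf s'|_\Gamma\le2+\sum_{v\in\Gamma}(m_{v,\Gamma}+\kappa_{v,\Gamma}-2).$$
This inequality also holds for a loop, with $\kappa_{v,\Gamma}=1$.

The refined partition at $v$ is noncrossing and is respected by $L_v$ and $L_v'$. It has $\kappa_v=\sum_\Gamma\kappa_{v,\Gamma}$ parts.

The incidence graph of vertices and blocks is a tree. So if there are $b$ blocks, there are $b+r-1$ incident pairs $(v,\Gamma)$. Summing over blocks gives
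$$|\mathbf s|+|\mathbf s'|\le2+\sum_v(n_v+\kappa_v-2).$$

Substitute this in (12) and apply Proposition 6 at each vertex. The result is $\operatorname{span}[D]\le4+4\sum_v\beta_{n_v}$, which is the first assertion. The second follows because every diagram of a non-split link is connected. ∎

## 8. Proof of Theorem B

The half twist $\Delta_n$ is an $n$-crossing. We compute its trace by the method Jones used for torus knots [7].

Let $\ell=n-2k$. On $W_\ell$, the half twist is $A^{(\ell(\ell+2)-3n)/2}$ times an involution. The trace of this involution is an integer depending continuously on $A>0$, so it is constant.

At $A=1$, the module $W_\ell$ is the irreducible representation of the symmetric group for the partition $(n-k,k)$. The trace is therefore $f_k-f_{k-1}$, where $f_k$ counts the $k$-subsets of $\{1,\dots,n\}$ fixed by $i\mapsto n+1-i$.

With $m=\lfloor n/2\rfloor$ we have $f_k=\binom m{\lfloor k/2\rfloor}$, except that $f_k=0$ if $k<0$, or if $n$ is even and $k$ is odd. By (4),
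$$\operatorname{tr}\Delta_n=(-1)^n\sum_{\ell=n-2k}(f_k-f_{k-1})\,d_\ell\,A^{(\ell(\ell+2)-3n)/2}.$$

The highest exponent is $n(n+3)/2$, from $\ell=n$. The lowest exponent of a nonzero summand is $(\ell(\ell-2)-3n)/2$. This gives three cases.

- **$n$ even.** The summands $\ell=0,2$ give $A^{-3n/2}$ the coefficient $f_m-f_{m-2}$, and no lower power occurs. This coefficient is positive if $m$ is even, and zero if $m$ is odd.
- **$n\equiv1\pmod4$.** Here $f_m>f_{m-1}$. The lowest exponent is $-(3n+1)/2$, from $\ell=1$.
- **$n\equiv3\pmod4$.** Here $f_m=f_{m-1}>f_{m-2}$. The lowest exponent is $(3-3n)/2$, from $\ell=3$.

So $\operatorname{span}\operatorname{tr}\Delta_n=4\beta_n+4$ when $n\not\equiv2\pmod4$. For these $n$, let $K$ be an oriented connected sum of $r$ copies of the closure of $\Delta_n$. Then $\operatorname{span}\langle K\rangle=4\beta_nr$.

Now let $n=2m$ with $m$ odd. Close the $m-1$ leftmost positions of $\Delta_n$ to the left, and the $m-1$ rightmost positions to the right. This gives a tangle $Y\in TL_2$ with one $n$-crossing. Let the Laurent polynomials $y_0,y_2$ be its eigenvalues on $W_0,W_2$. Then
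$$y_0+d_2y_2=\operatorname{tr}Y=\operatorname{tr}\Delta_n .$$

The two middle strands of $\Delta_n$ have consecutive heights. In the closure of $Ye_1$ they form a split unknot with one curl. Hence $\delta y_0=\operatorname{tr}(Ye_1)=-A^{-3}\delta\operatorname{tr}\Delta_{n-2}$, where $\operatorname{tr}\Delta_0=1$.

Since $4$ divides $n-2$, the extreme exponents of $y_0$ are $-3n/2$ and $(n-2)(n+1)/2-3$. The power $A^{-3n/2}$ is absent from $\operatorname{tr}\Delta_n$. So the extreme exponents of $y_2$ are $-3n/2+4$ and $n(n+3)/2-4$.

Let $K$ be the closure of $Y^r$. For $r\ge2$, its bracket $y_0^r+d_2y_2^r$ has lowest exponent $-3nr/2$ and highest exponent $r(n(n+3)/2-4)+4$. Hence
$$\operatorname{span}\langle K\rangle=r(n^2/2+3n-4)=4\beta_nr .$$

In every case $K$ has a connected diagram with $r$ $n$-crossings. After perturbation, all its double crossings are positive. So any two components that cross have positive linking number, and $K$ is non-split. Theorem A gives $c_n(K)\ge r$, and therefore $c_n(K)=r$. ∎
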